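\documentclass[a4paper,12pt]{article}
\usepackage[totalwidth=500pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\renewcommand{\phi}{\varphi}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\In}{\mathrm{In}}

\title{A short proof of the dichotomy for QCSP\\ on partially reflexive forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin showed that the quantified constraint satisfaction problem over a partially reflexive forest is in NL when the forest is disconnected or quasi-loop-connected, that it is NP-hard otherwise, and that the hard paths are Pspace-complete. We give a short, elementary proof of these results in a stronger form. The easy cases are in L, and all the hard cases are Pspace-complete, as Martin conjectured. For quasi-loop-connected trees, truth of a sentence comes down to two conditions on lengths of walks. Hardness comes from a single reduction, with a single gadget.
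\end{abstract}

\section{Introduction}

Fix a finite structure $\mathcal{B}$, the \emph{template}. The \emph{quantified constraint satisfaction problem} QCSP$(\mathcal{B})$ asks whether $\mathcal{B}$ satisfies a given sentence built from atoms with $\wedge$, $\exists$ and $\forall$. Without $\forall$ this is the constraint satisfaction problem, which is always in P or NP-complete \cite{Bulatov,Zhuk}. With $\forall$ the problem lies in Pspace, and further complexities occur \cite{Monsters}.

Our templates are \emph{partially reflexive forests}, that is, forests in which some vertices may carry loops. Martin \cite{Martin} proved that QCSP$(\cH)$ is in NL if such a forest $\cH$ is disconnected or \emph{quasi-loop-connected}, and is NP-hard otherwise. Roughly, a tree with loops is quasi-loop-connected if one connected set of loops is as accessible, in the worst case, as all the loops together. He raised NP-hardness to Pspace-completeness for paths, and conjectured that this can be done for all trees. Later work recast the easy cases in terms of Q-cores \cite{Qcores}, and treated cycles \cite{Cycles} and paths with constants \cite{CMM}. These papers build on \cite{Martin}, and we know of no other proof of the dichotomy and no earlier proof of the conjecture.

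The algorithm in \cite{Martin} passes to an equivalent template through a series of surjective homomorphisms from direct powers \cite{Containment}. It then constructs a majority polymorphism and invokes theorems of Chen \cite{Chen} and of Dalmau and Krokhin \cite{DK}. We replace all of this by a direct look at the sentence. Two conditions on lengths of walks are necessary for truth on any forest, and on a quasi-loop-connected tree with a loop an explicit strategy shows that they suffice. The strategy uses the Helly property of balls, as is standard for retractions to reflexive graphs (see \cite{BP}). For disconnected and irreflexive forests we follow the known reduction to sentences with one universal quantifier \cite{MM06,Martin}.

The hardness proof in \cite{Martin} divides paths into several families, adjusts its gadgets to each, and adjusts them again for trees. We keep two of its ideas: truth values are represented by loops, and a universal variable acts through a \emph{$\forall$-selector}, a walk that ends at a loop. Two extremal choices remove the need for cases. First, we group the loops at the scale just below the one at which a single group becomes accessible from everywhere. Second, we make the existential player name, at the outset, a smallest sufficient family of groups. Minimality then lets her opponent force any group in the family, so there are no degenerate evaluations to examine.

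Our one gadget is the square of a path, and it expresses a disjunction of two equalities between groups. Its local mechanism is that of the matching-cut reductions for surjective homomorphism \cite{GPS,GJMPS}; see also the hardness of retraction to connected graphs with disconnected loops \cite{FHJKN}. Its closest relative is the lemma of Carvalho, Madelaine and Martin \cite{CMM} that paths of the form $10\alpha01$ (where $1$ marks a loop) have only projections as idempotent polymorphisms. The link between such rigidity and disjunctions of equalities is classical (see \cite{BHM}). None of these results is used in our proofs.

Section~\ref{sec:prelim} fixes notation and lists the facts we assume. Section~\ref{sec:easy} gives the algorithms and Section~\ref{sec:hard} the reduction. Since L $\subseteq$ NL and NP $\subseteq$ Pspace, the following result contains both main theorems of \cite{Martin}.

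\begin{theorem}[Dichotomy]
\label{thm:main}
Let $\cH$ be a partially reflexive forest. If $\cH$ is disconnected or quasi-loop-connected, then QCSP$(\cH)$ is in L. Otherwise, QCSP$(\cH)$ is Pspace-complete.
\end{theorem}
\begin{proof}
The case of one vertex is trivial. The other easy cases are Propositions~\ref{prop:infinite} and~\ref{prop:qlc}, and the hard cases are covered by Theorem~\ref{thm:hard}.
\end{proof}

\section{Preliminaries and definitions}
\label{sec:prelim}

Graphs are finite and undirected, and may have loops. The vertex set of $\cH$ is $H$, and templates have at least two vertices from now on. A graph is \emph{reflexive} if every vertex is looped and \emph{irreflexive} if none is. The words \emph{tree}, \emph{forest} and \emph{triangle-free} refer to the graph with its loops deleted. Walks may use loops, and a looped vertex is its own neighbour. In the \emph{direct product} $\cG\times\cH$, two pairs are adjacent when they are adjacent in both coordinates.

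We write $d_H$ for distance in $\cH$ and $\Delta_H$ for the diameter. Let $\lambda_H(a)$ be the distance from $a$ to the set of looped vertices, and let $\lambda_H:=\max_{a\in H}\lambda_H(a)$. All of these may be infinite. In a forest, a closed walk of odd length must use a loop. Hence
\begin{equation}
\label{eq:odd}
\text{in a forest $\cH$, an odd closed walk through $a$ has length at least $2\lambda_H(a)+1$.}
\end{equation}
Call a set $X\subseteq H$ \emph{dominating} if every vertex is within distance $\lambda_H$ of $X$. A connected graph is \emph{quasi-loop-connected} if it is irreflexive or has a connected reflexive subgraph whose vertex set is dominating. For trees this is the definition of \cite{Martin}, which asks for walks of length exactly $\lambda_H$, because a walk that ends at a loop can be lengthened at will.

An input $\phi$ to QCSP$(\cH)$ is a quantifier prefix followed by a conjunction of atoms $E(x,y)$. The graph $\cG_\phi$ has the variables as vertices and the atoms as edges, and $d$ denotes distance in $\cG_\phi$. We view $\phi$ as a game. The variables receive values in $H$ in the order of the prefix, the existential ones from \emph{Prover} and the universal ones from \emph{Adversary}. Prover wins if the result is a homomorphism from $\cG_\phi$ to $\cH$, and $\cH\models\phi$ iff she has a winning strategy. A formula is \emph{primitive positive} if it is built from atoms with $\wedge$ and $\exists$ alone.

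We assume three standard facts.
\begin{itemize}
\item Pairwise intersecting subtrees of a finite tree have a common vertex (the Helly property).
\item Reachability in undirected graphs is in L \cite{Reingold}.
\item Deciding the truth of a prenex quantified Boolean sentence whose matrix is in $3$-CNF is Pspace-complete under logspace reductions \cite{Stockmeyer}.
\end{itemize}
Allowing equality atoms would change nothing, as they can be removed in logspace. In each class of variables linked by equalities, substitute the earliest for the others, and reject if one of the others is universal.

\section{Tractable forests}
\label{sec:easy}

\subsection{Two necessary conditions}

\begin{lemma}
\label{lem:necessary}
Let $\cH$ be a forest, $\lambda:=\lambda_H$ and $\kappa:=\max\{\Delta_H,2\lambda\}$. If $\cH\models\phi$, then the following hold for every universal variable $x$.
\begin{itemize}
\item[(i)] If $y$ is earlier than $x$, then $d(x,y)\geq\kappa/2$. If $y$ is also universal, then $d(x,y)\geq\kappa$.
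\item[(ii)] No odd closed walk of $\cG_\phi$ through $x$ has length less than $2\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a winning strategy for Prover and a vertex $v$ with $\lambda_H(v)=\lambda$. Adversary may play $v$ for $x$, so (ii) follows from \eqref{eq:odd}.

For (i) we may assume that $s:=d(x,y)$ is finite. Let $b$ be the value of $y$ in some play. Adversary may go on to give $x$ any value, so $b$ has a walk of length exactly $s$ to every vertex of $\cH$. Thus $\Delta_H\leq 2s$. In particular $\cH$ is connected, and $v$ has a neighbour $v'$. The walks from $b$ to $v$ and to $v'$, with the edge $vv'$, form a closed walk of length $2s+1$ through $v$. So $\lambda\leq s$ by \eqref{eq:odd}.

If $y$ is universal, then $b$ can be any vertex, so $\Delta_H\leq s$. Taking $b=v$ gives closed walks through $v$ of lengths $s$ and $s+1$. One of these is odd, so $2\lambda\leq s$ by \eqref{eq:odd}.
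\end{proof}

\subsection{Disconnected and irreflexive forests}

\begin{proposition}
\label{prop:infinite}
If a forest $\cH$ is disconnected or irreflexive, then QCSP$(\cH)$ is in L.
\end{proposition}
\begin{proof}
Here $\kappa=\infty$. By Lemma~\ref{lem:necessary} we may reject unless each universal variable is the earliest variable of its component of $\cG_\phi$. Then $\phi$ is equivalent to a conjunction of sentences, one for each component, in which only the first quantifier can be universal. So it suffices to decide, for a component $\cG$ with earliest variable $x$ and for each $a\in H$, whether some homomorphism from $\cG$ to $\cH$ sends $x$ to $a$.

If $a$ has no neighbour, there is one iff $\cG$ has no edge. Otherwise, we claim there is one iff no odd closed walk through $x$ has length less than $2\lambda_H(a)$. Necessity is \eqref{eq:odd}. For sufficiency, take an infinite walk $a=a_0,a_1,\ldots$ that goes directly to a nearest loop and stays there; if $\lambda_H(a)=\infty$, take any infinite walk from $a$. Map each $y$ to $a_{d(x,y)}$. This preserves edges whose ends are at different distances from $x$. An edge with both ends at distance $j$ lies on a closed walk of length $2j+1$ through $x$. So $j\geq\lambda_H(a)$, the vertex $a_j$ is looped, and this edge is preserved too.

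Components can be found in logspace. If $\lambda_H(a)$ is finite, the test involves only walks of bounded length. If it is infinite, the test is that $(x,0)$ cannot reach $(x,1)$ in $\cG\times\mathcal{K}_2$, where $\mathcal{K}_2$ is the irreflexive edge on $\{0,1\}$.
\end{proof}

\subsection{The quasi-loop-connected case}

\begin{proposition}
\label{prop:qlc}
Let $\cT$ be a quasi-loop-connected tree with a loop. Then $\cT\models\phi$ iff conditions (i) and (ii) of Lemma~\ref{lem:necessary} hold for every universal variable. Consequently, QCSP$(\cT)$ is in L.
\end{proposition}
\begin{proof}
As $\kappa$ is finite, the conditions concern walks of bounded length and can be checked in logspace. Suppose they hold. For each variable $y$, Prover will compute a provisional value $g(y)$ that respects distances, and then slide it towards the loops to obtain her move $f(y)$.

\medskip\noindent\emph{Provisional values.} For universal $x$, let $g(x)$ be Adversary's move. Prover maintains
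\begin{equation}
\label{eq:inv}
d_T(g(y),g(y'))\leq d(y,y')\qquad\text{and}\qquad d_T(g(y),a)\leq d(y,x)
\end{equation}
for all played variables $y,y'$, all unplayed universal variables $x$, and all $a\in T$. A move of Adversary preserves \eqref{eq:inv}. The new instances of the first inequality are old instances of the second, and the new instances of the second hold because universal variables are at distance at least $\Delta_T$ from each other.

At an existential variable $z$, Prover needs $g(z)$ to lie in the following balls of $\cT$:
\begin{itemize}
\item the ball of radius $d(y,z)$ about $g(y)$, for each played $y$;
\item the ball of radius $d(z,x)$ about $a$, for each unplayed universal $x$ and each $a\in T$.
\end{itemize}
Two balls meet when their radii sum to at least the distance between their centres. If one of the two is of the first kind, this follows from \eqref{eq:inv} and the triangle inequality for $d$. If both are of the second kind, then both radii are at least $\Delta_T/2$ by (i). Balls are subtrees, so the Helly property supplies $g(z)$.

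\medskip\noindent\emph{Actual moves.} Let $\cT_0$ be a dominating reflexive subtree. The \emph{height} $h(a)$ of a vertex is its distance from $T_0$, so $h(a)\leq\lambda$. Put
\[
\eta(y):=\max\bigl(\{0\}\cup\{h(g(x))-d(x,y) : x \text{ universal}\}\bigr).
\]
By (i), a universal variable later than $y$ contributes no positive term, so $\eta(y)$ is known when $y$ is played. By \eqref{eq:inv} we have $\eta(y)\leq h(g(y))$, and the term $x=y$ gives equality when $y$ is universal. Let $f(y)$ be the vertex of height $\eta(y)$ on the path from $g(y)$ to $T_0$. Then $f$ agrees with Adversary's moves, and Prover plays according to $f$.

Consider an edge $yy'$ of $\cG_\phi$, possibly a loop. Clearly $|\eta(y)-\eta(y')|\leq 1$. Suppose that $\eta(y)=\eta(y')>0$, with the maxima attained at $x$ and $x'$. Then $d(x,y)$ and $d(x',y')$ are at most $\lambda-1$, so $d(x,x')<2\lambda$, and $x=x'$ by (i). It follows that $d(x,y)=d(x,y')$, which gives an odd closed walk through $x$ of length at most $2\lambda-1$, contrary to (ii). Hence $\eta(y)$ and $\eta(y')$ are both zero or differ by exactly one.

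By \eqref{eq:inv}, $g(y)$ and $g(y')$ are equal or adjacent. If both lie in $T_0$, they are $f(y)$ and $f(y')$, and they are joined by an edge because $\cT_0$ is reflexive. Otherwise, one of them lies on the path from the other to $T_0$. Then $f(y)$ and $f(y')$ are either consecutive on that path or both equal to its looped end. So $f$ is a homomorphism.
\end{proof}

\section{Hard cases}
\label{sec:hard}

Throughout this section, $\cH$ is a connected triangle-free graph that is not quasi-loop-connected. Thus $\cH$ has a loop and $\lambda:=\lambda_H$ is finite. Let $n:=|H|$.

\subsection{Blocks and regions}

For $k\geq 1$ and looped vertices $a,b$, write $a\sim_k b$ if some sequence of looped vertices leads from $a$ to $b$ with consecutive terms at distance at most $k$. This is an equivalence relation on the looped vertices. Let $\cW_k$ be the path on $0,1,\ldots,nk$ with loops at the multiples of $k$. A shortest sequence from $a$ to $b$ has fewer than $n$ steps, and we may wait at loops. So $a\sim_k b$ iff some homomorphism from $\cW_k$ to $\cH$ sends $0$ to $a$ and $nk$ to $b$. In particular, $\sim_k$ has a primitive positive definition.

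The classes of $\sim_1$ induce connected reflexive subgraphs, so none is dominating. The only class of $\sim_n$ consists of all looped vertices, so it is dominating. We make two choices.
\begin{itemize}
\item Let $k$ be least such that $\sim_k$ has a dominating class; then $k\geq 2$. Call the classes of $\sim_k$ \emph{regions} and the classes of $\sim_{k-1}$ \emph{blocks}. Each region is a union of blocks.
\item Let $m$ be the least number of blocks, all within one region, whose union is dominating. Some region is dominating and no block is, so $m$ exists and $m\geq 2$.
\end{itemize}
From now on we write $\approx$ for $\sim_{k-1}$ and $\cW$ for $\cW_k$.

\subsection{The gadget}

\begin{lemma}
\label{lem:square}
Every homomorphism $p$ from $\cW\times\cW$ to $\cH$ satisfies $p(0,0)\approx p(nk,0)$ or $p(0,0)\approx p(0,nk)$.
\end{lemma}
\begin{proof}
For $0\leq i,j\leq n$, let $[i,j]$ be the block of the looped vertex $p(ik,jk)$. We first show that, whenever $i'=i+\epsilon$ and $j'=j+\delta$ lie in $\{0,\ldots,n\}$ with $\epsilon,\delta\in\{-1,1\}$,
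\begin{equation}
\label{eq:corner}
[i,j]=[i',j]\qquad\text{or}\qquad [i,j]=[i,j'].
\end{equation}
Since $ik$ and $jk$ are looped in $\cW$, the vertices $(ik,jk)$, $(ik+\epsilon,jk)$ and $(ik,jk+\delta)$ are pairwise adjacent. As $\cH$ is triangle-free, two of them have the same image, which must be looped. So one of the last two has a looped image; by symmetry, say $(ik+\epsilon,jk)$. This image is within distance $1\leq k-1$ of $p(ik,jk)$ and within distance $k-1$ of $p(i'k,jk)$. Hence $[i,j]=[i',j]$, which proves \eqref{eq:corner}.

Now suppose the lemma fails. Then there are $i$ and $j$ with $[i,0]\neq[i+1,0]$ and $[0,j]\neq[0,j+1]$. If $[i,t]\neq[i+1,t]$ and $t<n$, then \eqref{eq:corner}, applied at $(i,t)$ and at $(i+1,t)$, gives $[i,t+1]=[i,t]$ and $[i+1,t+1]=[i+1,t]$. By induction, $[i,t]$ does not depend on $t$. The same argument with the coordinates exchanged shows that neither $[t,j]$ nor $[t,j+1]$ depends on $t$. Therefore $[0,j]=[i,j]=[i,j+1]=[0,j+1]$, a contradiction.
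\end{proof}

\begin{lemma}
\label{lem:in}
For each $r\geq 1$ there is a primitive positive formula $\In(y;x_1,\ldots,x_r)$ with the following properties in $\cH$.
\begin{itemize}
\item[(a)] If $\In(b;a_1,\ldots,a_r)$ holds, then $b,a_1,\ldots,a_r$ lie in one region and $b\approx a_i$ for some $i$.
\item[(b)] If $a_1,\ldots,a_r$ lie in one region and $b=a_i$ for some $i$, then $\In(b;a_1,\ldots,a_r)$ holds.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\In(y;x_1,x_2)$ say that some homomorphism from $\cW\times\cW$ to $\cH$ sends $(0,0)$, $(nk,0)$ and $(0,nk)$ to $y$, $x_1$ and $x_2$, respectively. The two axes are copies of $\cW$, so the three values lie in one region, and Lemma~\ref{lem:square} gives the rest of (a). For (b), suppose by symmetry that $b=a_2$. Take a homomorphism $q$ from $\cW$ to $\cH$ with $q(0)=b$ and $q(nk)=a_1$, and use $(i,j)\mapsto q(i)$.

Let $\In(y;x_1):=\In(y;x_1,x_1)$, and for $r>2$ let
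\[
\In(y;x_1,\ldots,x_r):=\exists t\ \In(y;x_1,t)\wedge\In(t;x_2,\ldots,x_r).
\]
Both properties follow by induction. For (b), take $t=a_2$ if $b=a_1$, and $t=b$ otherwise.
\end{proof}

\subsection{The reduction}

\begin{theorem}
\label{thm:hard}
If $\cH$ is a connected triangle-free graph that is not quasi-loop-connected, then QCSP$(\cH)$ is Pspace-complete.
\end{theorem}
\begin{proof}
Membership in Pspace holds for every template. For hardness, let $\Phi$ be a prenex quantified Boolean sentence with matrix in $3$-CNF. By adding a dummy, we may assume it has a universal variable. We build an input $\Psi$ for QCSP$(\cH)$ in which the literals $u$ and $\bar u$ of $\Phi$ are separate variables.

The prefix of $\Psi$ begins with $\exists c_1\ldots\exists c_m$. It continues with the prefix of $\Phi$, where each $\exists u$ is replaced by $\exists u\,\exists\bar u$ and each $\forall u$ by $\forall x_u\,\exists u\,\exists\bar u$. Let $\mathrm{Walk}(x,w)$ be the primitive positive formula asserting a walk of length $\lambda$ from $x$ to $w$. The conjuncts of $\Psi$ are
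\begin{align*}
&\In(u;c_1,\ldots,c_m)\wedge\exists w\,\bigl(\mathrm{Walk}(x_u,w)\wedge w\approx u\bigr)
&&\text{for each universal $u$ of $\Phi$,}\tag{S}\\
&\exists t\,\bigl(\In(t;c_2,\ldots,c_m)\wedge\In(t;u,\bar u)\bigr)
&&\text{for each variable $u$ of $\Phi$,}\tag{N}\\
&\In(c_1;l_1,l_2,l_3)
&&\text{for each clause $l_1\vee l_2\vee l_3$.}\tag{C}
\end{align*}
The existential quantifiers inside these formulas are renamed apart and moved to the end of the prefix. Each conjunct has constant size, so $\Psi$ is computable in logspace.

\medskip\noindent\emph{Suppose $\Phi$ is true.} Take blocks $B_1,\ldots,B_m$ in one region whose union is dominating. Prover plays some $a_i\in B_i$ for each $c_i$. She then follows a winning strategy for $\Phi$, reading $a_1$ as true and $a_2,\ldots,a_m$ as false. For existential $u$ she plays $a_1$ or $a_2$, as that strategy dictates. For universal $u$ she plays some $a_i$ such that $B_i$ is within distance $\lambda$ of the value of $x_u$, and she treats the resulting truth value as her opponent's move in $\Phi$. In both cases she gives $\bar u$ the value $a_2$ if $u$ has the value $a_1$, and the value $a_1$ otherwise.

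Now apply Lemma~\ref{lem:in}(b). Conjunct (S) holds with $w$ a vertex of $B_i$ nearest to the value of $x_u$. Conjunct (N) holds with $t$ equal to whichever of $u,\bar u$ does not have the value $a_1$. Conjunct (C) holds because each clause has a true literal, and true literals have the value $a_1$. So $\cH\models\Psi$.

\medskip\noindent\emph{Suppose $\cH\models\Psi$.} Fix a winning strategy for Prover. By (S) and Lemma~\ref{lem:in}(a), her values for $c_1,\ldots,c_m$ lie in one region; let $B_1,\ldots,B_m$ be their blocks. Adversary may play any vertex for $x_u$, so (S) also shows that the union of these blocks is dominating. By the minimality of $m$, no entry of this list can be omitted. Thus for each $i$ there is a vertex $v_i$ within distance $\lambda$ of $B_i$ and of no $B_j$ with $j\neq i$. In particular, the blocks are distinct.

We win the game for $\Phi$ by running Prover's strategy alongside it. When our opponent sets a universal $u$ to true, we let Adversary play $v_1$ for $x_u$; when he sets it to false, we let Adversary play $v_2$. By (S), Prover's value for $u$ then lies in $B_1$ or in $B_2$, respectively. We set an existential $u$ to true iff Prover's value for it lies in $B_1$. In this way, every variable $u$ is true iff its value lies in $B_1$.

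By (N) and Lemma~\ref{lem:in}(a), the values of $u$ and $\bar u$ are not both in $B_1$. Hence every literal with a value in $B_1$ is true. By (C) and Lemma~\ref{lem:in}(a), each clause contains such a literal. So $\Phi$ is true.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
{\sc Bandelt, H.-J., and Pesch, E.}
Dismantling absolute retracts of reflexive graphs.
{\em European J. Combin. 10} (1989), 211--220.

\bibitem{BHM}
{\sc Bodirsky, M., Hils, M., and Martin, B.}
On the scope of the universal-algebraic approach to constraint satisfaction.
arXiv:0909.5097.

\bibitem{Bulatov}
{\sc Bulatov, A.}
A dichotomy theorem for nonuniform CSPs.
In {\em FOCS} (2017), pp.~319--330.

\bibitem{CMM}
{\sc Carvalho, C., Madelaine, F., and Martin, B.}
From complexity to algebra and back: digraph classes, collapsibility and the PGP.
In {\em LICS} (2015). arXiv:1501.04558.

\bibitem{Chen}
{\sc Chen, H.}
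The complexity of quantified constraint satisfaction: collapsibility, sink algebras, and the three-element case.
{\em SIAM J. Comput. 37}, 5 (2008), 1674--1701.

\bibitem{Containment}
{\sc Chen, H., Madelaine, F., and Martin, B.}
Quantified constraints and containment problems.
In {\em LICS} (2008), pp.~317--328.

\bibitem{DK}
{\sc Dalmau, V., and Krokhin, A.}
Majority constraints have bounded pathwidth duality.
{\em European J. Combin. 29}, 4 (2008), 821--837.

\bibitem{FHJKN}
{\sc Feder, T., Hell, P., Jonsson, P., Krokhin, A., and Nordh, G.}
Retractions to pseudoforests.
{\em SIAM J. Discrete Math. 24}, 1 (2010), 101--112.

\bibitem{GJMPS}
{\sc Golovach, P., Johnson, M., Martin, B., Paulusma, D., and Stewart, A.}
Surjective $H$-colouring: new hardness results.
arXiv:1701.02188.

\bibitem{GPS}
{\sc Golovach, P., Paulusma, D., and Song, J.}
Computing vertex-surjective homomorphisms to partially reflexive trees.
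{\em Theoret. Comput. Sci. 457} (2012), 86--100.

\bibitem{Qcores}
{\sc Madelaine, F., and Martin, B.}
Containment, equivalence and coreness from CSP to QCSP and beyond.
In {\em CP} (2012). arXiv:1204.5981.

\bibitem{Cycles}
{\sc Madelaine, F., and Martin, B.}
QCSP on partially reflexive cycles -- the wavy line of tractability.
In {\em CSR} (2013). arXiv:1303.0041.

\bibitem{Martin}
{\sc Martin, B.}
QCSP on partially reflexive forests.
In {\em CP} (2011). arXiv:1103.6212.

\bibitem{MM06}
{\sc Martin, B., and Madelaine, F.}
Towards a trichotomy for quantified $H$-coloring.
In {\em CiE}, LNCS 3988 (2006), pp.~342--352.

\bibitem{Reingold}
{\sc Reingold, O.}
Undirected connectivity in log-space.
{\em J. ACM 55}, 4 (2008), article 17.

\bibitem{Stockmeyer}
{\sc Stockmeyer, L.}
The polynomial-time hierarchy.
{\em Theoret. Comput. Sci. 3}, 1 (1976), 1--22.

\bibitem{Zhuk}
{\sc Zhuk, D.}
A proof of the CSP dichotomy conjecture.
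{\em J. ACM 67}, 5 (2020), article 30.

\bibitem{Monsters}
{\sc Zhuk, D., and Martin, B.}
QCSP monsters and the demise of the Chen conjecture.
{\em J. ACM 69}, 5 (2022). arXiv:1907.00239.

\end{thebibliography}

\end{document}
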